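# Exact asymptotics of the diagonal lines in Recurrence Plots of hyperbolic flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the distribution of diagonal lines in Recurrence Plots (RPs) of generic hyperbolic attractors of three-dimensional flows. For a small threshold $\varepsilon$ it equals $\varepsilon^{D_2}$ times an explicit function of the line length, with a relative error that vanishes uniformly over all lengths. For long lines this function is asymptotic to $Ae^{-K_2t}$, and we compute $A$. For short lines it involves the running maximum of the speed, which can create a first scaling region of any length. Neither the slope nor the end of this region is a dynamical invariant. Finally, we construct four-dimensional hyperbolic flows for which the usual product law is false.

## 1. Introduction

Recurrence Quantification Analysis (RQA) takes most of its measures from the diagonal lines of RPs [1,2]. Early work connected these lines with entropies and Lyapunov exponents [3,4]. Thiel, Romano and Kurths [5] carried the Grassberger–Procaccia ansatz [6] over to RPs of flows. They argued that the probability of a line lasting at least a time $t$ obeys

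$$P_\varepsilon(t)\propto\varepsilon^{D_2}e^{-K_2t},\tag{1}$$

where $D_2$ is the correlation dimension and $K_2$ the correlation entropy. For the Rössler system they also observed a steeper first scaling region, which Eq. (1) does not describe, and suggested a link to nonhyperbolicity.

Equation (1) has become a standard tool [7], but the rigorous results known to us treat one variable at a time. Line statistics converge to correlation integrals as the record grows [8]. For hyperbolic systems the logarithmic rates $K_2$ and, in the conformal case, $D_2$ solve pressure equations [9,10]. Renewal theory gives exact small-scale asymptotics for self-similar and conformal constructions [11,12], without a line length. Faranda and Vaienti [13] give the small-threshold limit for lines of two points in expanding maps with a density, and approximations of it for attractors.

Here we prove for generic hyperbolic attractors of three-dimensional flows that

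$$\lim_{\varepsilon\to0}\ \sup_{t\ge0}\left|\frac{P_\varepsilon(t)}{\varepsilon^{D_2}Q(t)}-1\right|=0,\qquad \lim_{t\to\infty}e^{K_2t}Q(t)=A\in(0,\infty),\tag{2}$$

with explicit $Q$ and $A$. The function $Q$ shows that two scaling regions occur even under uniform hyperbolicity. We also prove that the restriction to three dimensions cannot be dropped.

Sec. 2 fixes the setting and Sec. 3 treats single leaves. Eq. (2) is derived in Sec. 4. The two scaling regions are the subject of Sec. 5, the counterexample that of Sec. 6, and Sec. 7 draws the consequences for the RQA.

## 2. Recurrence Plots and hyperbolic attractors

Let $\varphi_t$ be the flow of a $C^2$ vector field $X$ on a manifold $M$, with invariant probability $\mu$. The observed coordinates embed $M$ smoothly in a finite-dimensional space with an arbitrary norm $|\cdot|$. The RP of the samples $x_i=\varphi_{i\tau}x$ is $\mathbf R_{i,j}=\Theta(\varepsilon-|x_i-x_j|)$. A line of $l$ points lasts $t=(l-1)\tau$. With $S_t=\{0,\tau,\dots,t\}$ we put

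$$d_t(x,y)=\max_{s\in S_t}|\varphi_sx-\varphi_sy|,\qquad P_\varepsilon(t)=(\mu\times\mu)\{d_t\le\varepsilon\}.\tag{3}$$

If $\varphi_\tau$ is ergodic, the empirical measures of almost every orbit converge to $\mu$. All limit points of the line count $N^{-2}\sum_{i,j}\prod_{m<l}\mathbf R_{i+m,j+m}$ then lie between (3) and its version with strict inequality. Our asymptotics hold for both versions.

Until Sec. 6, $\dim M=3$ and $\mu$ is the natural (SRB) measure of a transitive hyperbolic attractor $\Lambda$ that is not a single orbit. Lengths of arcs refer to a fixed adapted Riemannian metric [14], independent of the observed coordinates. Let $W^s,W^u$ be the local strong stable and unstable leaves, with unit tangents $e^s,e^u$.

For a potential $\psi$ write $\psi_t(x)=\int_0^t\psi(\varphi_sx)\,ds$. The stretching factors along $e^u$ and $e^s$ are $J_t=\exp\lambda^u_t$ and $J^s_t=\exp(-\lambda^s_t)$, with Hölder rates $\lambda^u,\lambda^s>0$. The potential $-\lambda^u$ has topological pressure zero [15]. Hence there are unique $K_2>0$ and $\delta>0$ such that

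$$\psi^0=-\lambda^u,\qquad\psi^K=-2\lambda^u+K_2,\qquad\psi^D=-2\lambda^u+\delta\lambda^s\tag{4}$$

all have pressure zero. We set $D_2=2+\delta$ and assume:

**(N)** Neither the periods of the closed orbits nor the logarithms of their contraction factors lie in a discrete subgroup of $\mathbb R$.

This condition is generic, since one irrational ratio of each kind suffices.

Below, $C,c,\alpha,\kappa$ are positive constants, $\asymp$ means equality up to bounded factors, and $o_\eta(1)$ tends to zero with $\eta$. We use the following known facts. To each Hölder potential $\psi$ of pressure zero belong measures $m^s_\psi,m^u_\psi$ on the leaves, carried by $\Lambda$, which satisfy (F1)–(F3) [16,17].

* **(F1)** $m^u_\psi(\varphi_tB)=\int_Be^{-\psi_t}dm^u_\psi$ and $m^s_\psi(\varphi_tB)=\int_Be^{\psi_t}dm^s_\psi$.
* **(F2)** Sliding one unstable leaf onto another along weak stable leaves changes $m^u_\psi$ by a jointly continuous density. This density is $1+O(\eta^\alpha)$ if points move by at most $\eta$. Arcs of fixed length centred in $\Lambda$ have measure $\asymp1$, and short arcs have uniformly small measure. The same holds with $s$ and $u$ exchanged.
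* **(F3)** The product $\mu_{\psi\psi}$ described below is a multiple of the unique equilibrium state of $\psi$, which has full support. For $\psi^0$, the measure $m^u$ can be taken to be arc length.
* **(F4)** Let $b>0$ be Hölder, and suppose its integrals over closed orbits lie in no discrete subgroup. Define $T(x,L)$ by $b_T(x)=L$. Then the flow $\Phi_Lx=\varphi_{T(x,L)}x$ preserves $b\mu_{\psi\psi}$ and is mixing [15,18].

In particular $\varphi_\tau$ is mixing under (N).

Each $y\in\Lambda$ near $x\in\Lambda$ can be written uniquely as

$$y=\varphi_az,\qquad z\in W^u(p),\qquad p\in W^s(x)\cap\Lambda.\tag{5}$$

We denote by $\sigma$ and $u$ the signed lengths from $x$ to $p$ and from $p$ to $z$.

For two potentials $\chi,\psi$, define $\mu_{\chi\psi}$ as $dm^s_\chi(p)\,dm^u_\psi(z)\,da$ multiplied by the densities of the sliding maps $W^s(x)\to W^s(y)$ and $W^u(p)\to W^u(y)$. A change of $x$ only slides $p$ and $z$ and shifts the origin of $a$ on each orbit. By the chain rule, $\mu_{\chi\psi}$ is therefore a well-defined measure on $\Lambda$. From (F1), (F2) and Fubini's theorem we have:

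* **(M1)** Within distance $\eta$ of $x$, $d\mu_{\chi\psi}=(1+O(\eta^\alpha))\,dm^s_\chi\,dm^u_\psi\,da$.
* **(M2)** In a small box, $\mu_{\chi\psi}$ is an integral over stable arcs of $m^s_\chi$ times a positive continuous density. This density and the transversal measure depend only on $\psi$. The symmetric statement holds for unstable arcs.
* **(M3)** $\mu_{\chi\psi}(\varphi_tB)=\int_Be^{(\chi-\psi)_t}d\mu_{\chi\psi}$. For fixed small $\eta$, the set $B_t(x,\eta)$ of points that follow $x$ within $\eta$ during $[0,t]$ has measure $\asymp e^{\psi_t(x)}$.

We abbreviate the potentials (4) by $0,K,D$, normalise so that $\mu=\mu_{00}$, and put $\nu=\mu_{D0}$. By (M3) and bounded distortion,

$$\int_{B_t(x,\eta)}\frac{d\nu}{J_t}\asymp J_t(x)^{-2}\asymp e^{-K_2t}\mu_{KK}(B_t(x,\eta)),\tag{6}$$

and likewise for $\mu$. Summing over a maximal $(t,\eta)$-separated set gives

$$\int\frac{d\mu}{J_t}\asymp\int\frac{d\nu}{J_t}\asymp e^{-K_2t}.\tag{7}$$

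## 3. Results for single leaves

We now compute the correlation integral on a stable leaf. It follows from an equidistribution property, which we use again for long lines. The argument combines Margulis's thickening of leaves [19] with Parry's synchronising time change [20].

Let $\psi,\chi$ have pressure zero, let $b$ be as in (F4), and let $g>0$ be continuous. Put $F_L(x)=e^{(\chi-\psi)_T(x)}g(\Phi_Lx)$ with $T=T(x,L)$. We show that, uniformly over local unstable arcs $I$,

$$\lim_{L\to\infty}\int_IF_L\,dm^u_\psi=\ell(g)\,m^u_\chi(I),\qquad\ell(g)=\frac{\int gb\,d\mu_{\chi\psi}}{\int b\,d\mu_{\chi\chi}}.\tag{8}$$

The proof does not use that $\Lambda$ attracts, so time may be reversed in it.

Call a family of positive functions *regular* if their logarithms are equicontinuous along local weak stable leaves. For two points of such a leaf at distance $\eta$, the forward integrals of any Hölder function differ by $O(\eta^\alpha)$ at all times. The same then holds for $T$ and for the images under $\Phi_L$. Hence $(F_L)$ is regular.

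**From the attractor to the leaves.** Suppose a regular family satisfies $F_L\mu_{\chi\psi}\to\ell\mu_{\chi\chi}$ weakly. We claim that $\int_IF_L\,dm^u_\psi\to\ell\,m^u_\chi(I)$ uniformly in $I$.

First let $I$ have length at most $\eta$ and pass through $x\in\Lambda$. Let $U$ consist of the points (5) with $|\sigma|,|a|\le\eta$ whose local weak stable leaf meets $I$. Its boundary is a null set. By regularity, (F2) and (M1),

$$\int_UF_L\,d\mu_{\chi\psi}=(1+o_\eta(1))\,c_U\!\int_IF_L\,dm^u_\psi,\qquad\mu_{\chi\chi}(U)=(1+o_\eta(1))\,c_U\,m^u_\chi(I),$$

with the same $c_U>0$. Cut an arbitrary arc into such pieces, and let $L\to\infty$ and then $\eta\to0$. This gives convergence for each arc.

If the convergence were not uniform, it would fail along arcs $I_n$ converging to some arc $I$. Slide $I_n$ onto the leaf of $I$. Both sides change by factors tending to one, and the image lies between a slightly shorter and a slightly longer arc than $I$. Since $m^u_\chi$ has no atoms, this is a contradiction.

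**The limit on the attractor.** For continuous $f>0$ we have

$$\int fF_L\,b\,d\mu_{\chi\psi}=\int(f\circ\Phi_{-L})\,g\,b\,d\mu_{\chi\psi}.\tag{9}$$

To see this, apply the change of variables (M3) to $(fb)(x)\,(gb)(\varphi_tx)\,k(b_t(x))$, where $k$ is a test function. Integrate over $t$ and substitute $L=b_t$. The two sides of (9) then have equal integrals against $k(L)\,dL$, and both are continuous in $L$.

Let $\bar f$ be the mean of $f$ under $b\mu_{\chi\chi}$. By (F4), $(f\circ\Phi_{-L})\mu_{\chi\chi}\to\bar f\mu_{\chi\chi}$. The family $f\circ\Phi_{-L}$ is regular for the reversed flow, so the first step gives $(f\circ\Phi_{-L})m^s_\chi\to\bar f m^s_\chi$ on every stable arc. By (M2), the right side of (9) tends to $\bar f\int gb\,d\mu_{\chi\psi}$. Thus $F_L\mu_{\chi\psi}\to\ell(g)\mu_{\chi\chi}$, and the first step yields (8).

**The stable correlation integral.** Let $I(x,\varepsilon)$ be the stable arc of radius $\varepsilon$ about $x$, and put

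$$Z(I,\varepsilon)=\int_Im^s_0(I(x,\varepsilon))\,dm^s_0(x).$$

Take $b=\lambda^s$ and write $\varepsilon=r_0e^{-L}$ with $r_0$ small and fixed. The point $z=\Phi_{-L}x=\varphi_{-T}x$ satisfies $J^s_T(z)=e^{-L}$. The preimage of $I(x,\varepsilon)$ under $\varphi_T$ is therefore

$$I_T(z)=\Big\{y\in W^s(z):\ \Big|\int_z^y\frac{J^s_T(y')}{J^s_T(z)}\,dy'\Big|\le r_0\Big\}.$$

By (F1),

$$m^s_0(I(x,\varepsilon))=\frac{g_T(z)}{J_T(z)},\qquad g_T(z)=\int_{I_T(z)}\frac{J_T(z)}{J_T(y)}\,dm^s_0(y).\tag{10}$$

Both ratios of stretching factors converge uniformly as $T\to\infty$. By (F2), $g_T$ converges uniformly to a positive continuous function $g$. Moreover $1/J_T(z)=e^{-\delta L}\exp(\psi^D-\psi^0)_T(z)$.

Eq. (8) for the reversed flow now shows that $\varepsilon^{-\delta}Z(I,\varepsilon)$ tends to a fixed multiple of $m^s_D(I)$. We choose the free normalisation of $m^s_D$, and with it that of $\nu$, so that this multiple is $2/\delta$. Then, uniformly in $I$,

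$$Z(I,\varepsilon)=m^s_D(I)\int_{-\varepsilon}^{\varepsilon}|\sigma|^{\delta-1}d\sigma+o(\varepsilon^\delta).\tag{11}$$

Without (N), Eq. (10) and (F1) still give $m^s_0(I(x,\varepsilon))^2\asymp\varepsilon^\delta m^s_D(I(x,\varepsilon))$. Summing over a maximal $\varepsilon$-separated set shows that $Z(I,\varepsilon)\asymp\varepsilon^\delta$ for arcs of fixed length centred in $\Lambda$.

## 4. Results for three-dimensional flows

**Linearisation.** For $v=aX(x)+\sigma e^s(x)+ue^u(x)$ define

$$N_t(x;a,\sigma,u)=\max_{s\in S_t}|D\varphi_sv|,\qquad r=|a|+|\sigma|+J_t(x)|u|.$$

The three directions are uniformly transversal. Looking at $s=0$ and $s=t$, we find $N_t\asymp r$ uniformly in $x$ and $t$.

If $r$ is below a small constant $r_1$, the point (5) with coordinates $(a,\sigma,u)$ satisfies

$$|\varphi_sy-\varphi_sx-D\varphi_sv|\le Cr^{1+\alpha}\qquad(0\le s\le t),\tag{12}$$

with $C$ independent of $t$. Indeed, the displacement consists of three arcs:

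1. The stable arc from $\varphi_sx$ to $\varphi_sp$ has length $|\sigma|J^s_s(x)(1+O(r^\alpha))$, by bounded distortion.
2. The unstable arc from $\varphi_sp$ to $\varphi_sz$ has length $|u|J_s(p)(1+O(r^\alpha))$ as long as it is shorter than $2r$. Since $J_s(p)=J_s(x)(1+O(r^\alpha))$, this is the case up to time $t$.
3. The orbit arc has displacement $aX(\varphi_sx)+O(r^2)$.

The tangents of the first two arcs are within $O(r^\alpha)$ of $e^s(\varphi_sx)$ and $e^u(\varphi_sx)$. This gives (12).

Conversely, let $d_t(x,y)\le\varepsilon$ with $\varepsilon$ small. Then the orbits are $C\varepsilon$-close at all real times in $[0,t]$, and $|a|+|\sigma|+|u|\le C\varepsilon$. If $r$ reached $r_1$ at some time in $[0,t]$, Eq. (12) would give a distance of at least $cr_1$ at that time, which is impossible. Hence

$$\{N_t\le\varepsilon_-\}\subset\{d_t\le\varepsilon\}\subset\{N_t\le\varepsilon_+\},\qquad\varepsilon_\pm=\varepsilon(1\pm C\varepsilon^\alpha).$$

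Let $G_t(x,\sigma)$ be the area of $\{(a,u):N_t(x;a,\sigma,u)\le1\}$. By (M1), $P_\varepsilon(t)$ lies between the two values $(1\pm C\varepsilon^\alpha)P^*_{\varepsilon_\pm}(t)$, where

$$P^*_\varepsilon(t)=\varepsilon^2\int d\mu(x)\int_{W^s(x)}G_t(x,\sigma/\varepsilon)\,dm^s_0(\sigma).\tag{13}$$

**Averaging.** We compare (13) with $\varepsilon^{2+\delta}Q(t)$, where

$$Q(t)=\int_\Lambda H_t\,d\nu,\qquad H_t(x)=\iiint_{N_t(x;a,\sigma,u)\le1}|\sigma|^{\delta-1}\,da\,d\sigma\,du.\tag{14}$$

Since $N_t\asymp r$, we have $H_t\asymp1/J_t$.

By (M2) and a partition of unity on finitely many boxes,

$$\mu=\int f_W\,m^s_0|_W\,d\pi(W),\qquad\nu=\int f_W\,m^s_D|_W\,d\pi(W).$$

Here $W$ runs over stable arcs of fixed length centred in $\Lambda$, the $f_W$ are bounded and equicontinuous, and $\pi$ is the sum of the transversal measures. On each $W$, the factor $J_t$ is comparable to a single number $J_t(W)$.

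Cut $W$ into $O(1/\eta)$ arcs $I$ of length at most $\eta$, and choose $x_I\in I\cap\Lambda$ whenever possible. For $x\in I\cap\Lambda$, the norms $N_t(x;\cdot)$ and $N_t(x_I;\cdot)$ agree up to a factor $k=1+C\eta^\alpha$ for all $t$, because the two forward orbits converge. Therefore

$$k^{-2}G_t(x_I,k\sigma)\le G_t(x,\sigma)\le k^2G_t(x_I,\sigma/k).$$

The function $G_t(x_I,\cdot)$ measures parallel sections of a symmetric convex body. By the Brunn–Minkowski inequality it is even and nonincreasing in $|\sigma|$. It is thus a positive superposition of indicators of intervals $[-s,s]$ with $s\le C$, of total weight at most $C/J_t(W)$.

Apply (11) to each of these indicators and sum over $I$. The contribution of $W$ to $\varepsilon^{-2-\delta}P^*_\varepsilon(t)$ becomes

$$\int_Wf_WH_t\,dm^s_D+\frac{o_\eta(1)+\eta^{-1}o_\varepsilon(1)}{J_t(W)},$$

where the error terms are uniform in $W$ and $t$. By (7),

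$$\int\frac{d\pi(W)}{J_t(W)}\le C\int\frac{d\mu}{J_t}\asymp Q(t).$$

Letting $\varepsilon\to0$ and then $\eta\to0$ proves the first limit in (2).

Without (N), we use the bounds on $Z$ together with $N_t\asymp r$. They give $P_\varepsilon(t)\asymp\varepsilon^{2+\delta}\int d\mu/J_t$.

**Long lines.** Substitute $u=w/J_t(x)$ in (14). Then $J_tH_t$ is the $|\sigma|^{\delta-1}$-weighted volume of the unit ball of the norm

$$\tilde N_t=\max_{s\in S_t}\big|aX(\varphi_sx)+\sigma D\varphi_se^s(x)+wD\varphi_{s-t}e^u(\varphi_tx)\big|.$$

Let $V_*=\max_\Lambda|X|$. For $x,z\in\Lambda$ let $\Gamma(x,z)$ be the same weighted volume for the norm

$$N_{x,z}=\max\Big\{V_*|a|,\ \sup_{j\ge0}|D\varphi_{j\tau}(aX+\sigma e^s)(x)|,\ \sup_{j\ge0}|D\varphi_{-j\tau}(aX+we^u)(z)|\Big\}.$$

The terms with large $j$ exceed $V_*|a|$ by at most an exponentially small amount. Hence $\Gamma$ is continuous and positive.

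In $\tilde N_t$ we may drop the $w$-term for $s\le t/2$ and the $\sigma$-term for $s>t/2$, with relative error $O(e^{-\kappa t})$. Suppose the speed exceeds $V_*-\eta$ at some sampling time in $[t/3,2t/3]$. That time supplies the term $V_*|a|$ up to $O(\eta)$, and so

$$J_t(x)H_t(x)=\Gamma(x,\varphi_tx)+O(\eta)+O(e^{-\kappa t}).$$

Let $Y_t$ be the set where no such sampling time exists. The balls $B_t(x,\eta')$ with $x\in Y_t$ and $\eta'$ small lie in the analogous set $Y'_t$ defined with $\eta/2$. By (6),

$$e^{K_2t}\int_{Y_t}\frac{d\nu}{J_t}\le C_\eta\,\mu_{KK}(Y_t').$$

The right side tends to zero, because $\mu_{KK}$ has full support and is ergodic for $\varphi_\tau$.

It remains to integrate $\Gamma(x,\varphi_tx)$ against $e^{K_2t}J_t^{-1}d\nu$. Eq. (8) with $b=1$, $\psi=\psi^0$ and $\chi=\psi^K$, combined with (M2), gives

$$\int f(x)\,g(\varphi_tx)\,\frac{e^{K_2t}}{J_t(x)}\,d\nu(x)\longrightarrow\frac{\int f\,d\mu_{DK}\int g\,d\mu_{K0}}{\mu_{KK}(\Lambda)}$$

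for continuous $f,g$. Approximating $\Gamma$ uniformly by sums of products, we find that $e^{K_2t}Q(t)$ converges to

$$A=\frac1{\mu_{KK}(\Lambda)}\iint\Gamma(x,z)\,d\mu_{DK}(x)\,d\mu_{K0}(z).\tag{15}$$

We have proved the main result.

**Theorem 1.** *Let $\mu$ be the SRB measure of a nontrivial transitive hyperbolic attractor of a three-dimensional $C^2$ flow. Fix any observed coordinates, norm and sampling time. Under (N), both limits in (2) hold, with $Q$ given by (14) and $A$ by (15). Without (N), one still has $P_\varepsilon(t)\asymp\varepsilon^{D_2}e^{-K_2t}$ for all small $\varepsilon$ and all $t$.*

## 5. The two scaling regions

By Theorem 1, the curves $\ln P_\varepsilon(t)$ for small $\varepsilon$ are asymptotically vertical translates of $\ln Q(t)$. We now examine the shape of this curve.

Motion along the trajectory is known to thicken diagonal lines [21]. It also shortens them. Two states separated by a time lag $a$ are at distance about $|a|V$, where $V=|X|$ is the observed speed. Their line breaks when the speed grows, even if the orbits do not diverge.

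To quantify this, let $V_t(x)=\max_{s\in S_t}V(\varphi_sx)$ and choose $B$ such that on $\Lambda$

$$B^{-1}\le\frac{|aX+\sigma e^s+ue^u|}{\max(V|a|,|\sigma|,|u|)}\le B.$$

Then $N_t$ is within a factor $B$ of $\max(V_t|a|,|\sigma|,J_t|u|)$. Inserting this into (14) gives

$$B^{-D_2}\,Q(t)\le\frac8\delta\int\frac{d\nu}{V_t\,J_t}\le B^{D_2}\,Q(t).\tag{16}$$

Neither $\nu$ nor $J_t$ depends on the observed coordinates. In view of (7), any departure of $\ln Q$ from a straight line, beyond a bound fixed by $B$ and the flow, comes from the running maximum $V_t$.

This effect can produce a genuine scaling region. Let $\Lambda'\subsetneq\Lambda$ be a transitive, locally maximal, compact invariant set, such as a closed orbit or a horseshoe. Let $-K^f$ be the pressure of $-2\lambda^u$ on $\Lambda'$. Then $K^f>K_2$, since the equilibrium state on $\Lambda$ is unique and has full support.

Fix small $\eta_1<\eta_2$ and a continuous function $0\le\zeta\le1$ that vanishes within $\eta_1$ of $\Lambda'$ and equals one beyond distance $\eta_2$. For $R\ge1$ consider on $\Lambda$ the continuous metric

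$$(1+(R-1)\zeta)^2a^2+\sigma^2+u^2.$$

Extend it to $M$ and approximate it, within a factor 2 in length, by a smooth metric. By Nash's theorem [22] this metric is induced by a smooth Euclidean embedding. In these coordinates we may take $B=7$ for every $R$, and $V\asymp1+(R-1)\zeta$.

Let $U_t(\eta)$ be the set of points that stay within $\eta$ of $\Lambda'$ at all times in $S_t$. Then

$$c\,(\mathbf 1_{U_t(\eta_1)}+R^{-1})\le1/V_t\le C\,(\mathbf 1_{U_t(\eta_2)}+R^{-1}).$$

The set $U_t(\eta_1)$ contains the balls $B_t(x,\eta_1)$ with $x\in\Lambda'$. By shadowing [14], $U_t(\eta_2)$ is covered by such balls of a fixed small radius. No reparametrisation is needed here, because shadowing segments approach each other exponentially away from their ends, so their time lag stays small.

By (6), the integral of $d\nu/J_t$ over either set is comparable to $\sum J_t(x)^{-2}$, taken over a maximal separated subset of $\Lambda'$. The Gibbs property on $\Lambda'$ makes this sum $\asymp e^{-K^ft}$. Together with (7) and (16), this proves the following.

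**Theorem 2.** *Under (N), the function $Q$ obeys (16). For every $\Lambda'$ as above and every $R\ge1$ there are smooth observed coordinates in which*

$$Q(t)\asymp e^{-K^ft}+R^{-1}e^{-K_2t},\tag{17}$$

*with constants independent of $R$ and $t$.*

Up to a bounded error, $\ln Q$ thus consists of two straight segments that meet at

$$T_c=\frac{\ln R}{K^f-K_2}.\tag{18}$$

The first slope belongs to the orbits that avoid the fast region. For a closed orbit, $K^f$ is twice its positive Lyapunov exponent. A horseshoe containing that orbit gives a strictly smaller value, again by uniqueness of the equilibrium state. One and the same flow therefore shows different first slopes, and arbitrary $T_c$, in different coordinates.

For the Rössler system, [5] reports $K^f\approx0.225$, $K_2\approx0.0675$ and $T_c\approx16.8$. In (18) these correspond to a speed ratio $R\approx14$, which suggests the fast excursions in the $z$ direction as the cause. This is only a conjecture, since our theorems do not cover that attractor.

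## 6. A four-dimensional solenoid

With two stable directions, the geometry of a stable leaf can depend strongly on the future of its points. Long lines select atypical futures, so they can see a different dimension. We realise this in a solenoid whose strands overlap in projection; see [23] for the role of such overlaps in dimension theory.

**The system.** Fix an integer $r\ge3$ and put $d=2^{40}$, $\lambda=d^{-8(r+1)}$ and $\lambda'=\lambda^{80}$. Call a base-$d$ digit *low* if it is less than $d/2$. Let $\mathcal C\subset[0,1/2)$ be the set of points of the circle with only low digits, and let $\Delta$ be the distance to $\mathcal C$.

Set $\theta=0$ on $\mathcal C$, and on each gap $(x',x'')$ set

$$\theta(x)=\left[\frac{(x-x')(x''-x)}{x''-x'}\right]^{r+1}.$$

Then $\theta$ is $C^r$ and $(\Delta/2)^{r+1}\le\theta\le\Delta^{r+1}\le1/2$. Since $\mathcal C$ is invariant under multiplication by $d$, we also have $\theta(d\cdot x)\le(2d)^{r+1}\theta(x)$.

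For $x\in[0,1)$ let $q(x)=x-h(x)$, where $h$ rises smoothly from 0 to 1 inside $[5/(8d),7/(8d)]$. On the solid torus $|y|\le1$, $|z|\le2$ define the $C^r$ map

$$F(x,y,z)=\big(d\cdot x \bmod1,\ \ \lambda y+x\,\theta(d\cdot x),\ \ \lambda'z+q(x)\big).$$

To check injectivity, take two preimages of a point $\xi$ of the circle. If $\xi\in[5/8,7/8]$, their values of $x\theta(\xi)$ differ by at least $16^{-r-1}/d>2\lambda$. Otherwise their values of $q$ differ by at least $1/d>4\lambda'$.

So $F$ has a hyperbolic solenoid attractor. Its points correspond to backward orbits $x_{k+1}=(a_{k+1}+x_k)/d$, with

$$y=\sum_{k\ge0}w_kx_{k+1},\qquad w_k=\lambda^k\theta(x_k),\qquad z=\sum_{k\ge0}\lambda'^{\,k}q(x_{k+1}).\tag{19}$$

Under the SRB measure, $x_0$ and the digits $a_k$ are independent and uniform.

Next take a smooth function $1/100\le\gamma\le1$ on the circle, equal to 1 on $[0,0.5]$ and to $1/100$ on $[0.505,0.995]$. Put $g(x)=\gamma(x)/\sum_{a=0}^{d-1}\gamma(x+a/d)$. The values of $g$ at the preimages of any point sum to one, and the low digits carry at least $0.96$ of this sum.

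We suspend $F$ under the roof $\varrho=\ln(d^2g)>0$. The potential $-2\ln d+\varrho=\ln g$ has pressure zero [24], so the flow has $K_2=1$. The Gibbs estimates behind (7) hold in any dimension [15] and give $P_\varepsilon(t)\le Ce^{-t}$ for small $\varepsilon$. In the rest of the section $\varepsilon=\lambda^n$.

**Recurrence points.** If $\theta(x_0)<\lambda^{n/2}$, then $\Delta(x_0)<2d^{-4n}$. This has probability at most $5\cdot16^{-n}$.

Fix any other $x_0$ and put $W_k=\lambda^n+\sum_{j=k}^{n-1}w_j$. Each ratio $W_k/W_{k+1}$ with $k<n$ is at most $1+(2d)^{r+1}/\lambda\le\lambda^{-2}$. The product of these ratios is at least $\lambda^{-n/2}$. Call $k$ *dominant* if its ratio is at least $d^2$. As $d^2\le\lambda^{-1/4}$, at least $n/8$ indices are dominant.

Suppose two pasts of $x_0$ first differ in $a_{k+1}$, and $k$ is dominant for both. For each of them, the terms after the $k$-th in the series for $y$ sum to a number between 0 and $W_{k+1}\le w_k/(d^2-1)$. Hence

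$$|y-y'|\ge\frac{w_k}{d}-\frac{w_k}{d^2-1}\ge\frac{w_k}{2d}>\lambda^n.$$

Consider the words $a_1\dots a_n$ that are compatible with $y$ lying in a given interval of length $\varepsilon$. Each is determined by its dominant set and by the digits $a_{k+1}$ with $k$ not dominant. The interval therefore has conditional probability at most $2^nd^{-n/8}=16^{-n}$.

Closeness in $x_0$ and in the flow direction each contribute a factor $O(\varepsilon)$. Thus

$$P_\varepsilon(0)\le C\varepsilon^2\,16^{-n}.\tag{20}$$

**Long lines.** Let $t\ge Cn$. Partition the circle into base-$d$ intervals $[v]$ by stopping a word $v$ when the roof sum over $|v|$ steps, taken at its left endpoint, first reaches $t$. For $C$ large, all these words have length at least $8n$.

The Gibbs measure of $\ln g$ gives $[v]$ a mass $\asymp d^{-2|v|}e^t$. It gives mass at least $0.96^{8n}\ge2^{-n/2}$ to the points whose first $8n$ digits are low. So the words that begin with $8n$ low digits satisfy

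$$\sum_vd^{-2|v|}\ge c\,2^{-n/2}e^{-t}.$$

For such a word and $j=\lceil n/80\rceil$, define a cell by prescribing:

* one of the $1/\varepsilon$ equal subintervals of $[v]$ for $x_0$;
* low digits $a_1,\dots,a_j$, while $a_{j+1},\dots,a_n$ are only required to be low;
* one of $\asymp1/\varepsilon$ disjoint intervals of length $\varepsilon$ for the height in the suspension.

In a cell, $\theta(x_k)\le\varepsilon$ for $k<n$, so $0\le y\le3\varepsilon$ by (19). The coordinate $z$ varies by $O(\varepsilon)$, since $\lambda'^{\,j}\le\varepsilon$. During the next $|v|+O(1)$ returns, the coordinates and roof sums of two points of the cell differ by $O(\varepsilon)$. They therefore satisfy $d_t\le C\varepsilon$.

Each word has $\asymp\varepsilon^{-2}(d/2)^j$ disjoint cells, each of measure $\asymp\varepsilon^2d^{-|v|}d^{-j}2^{j-n}$. Summing the squared measures and using $d^{-j}\ge c\,2^{-n/2}$, we get

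$$P_{C\varepsilon}(t)\ge c\,\varepsilon^2\,4^{-n}(2/d)^j\sum_vd^{-2|v|}\ge c\,\varepsilon^2\,8^{-n}e^{-t}.\tag{21}$$

Now $2^{-n}=\varepsilon^\beta$ with $\beta=1/(320(r+1))$. Monotonicity extends (20) and (21) to all small thresholds.

**Theorem 3.** *In every finite smoothness class there is a four-dimensional flow with a transitive hyperbolic attractor, and a number $\beta>0$, such that the SRB measure satisfies, for all small $\varepsilon$,*

$$P_\varepsilon(0)\le C\varepsilon^{2+4\beta},\qquad c\,\varepsilon^{2+3\beta}\le e^{K_2t}P_\varepsilon(t)\le C\quad\text{for }t\ge C\ln(1/\varepsilon).$$

*Hence no choice of exponents makes Eq. (1) hold uniformly in $t$, even up to factors $\varepsilon^{o(1)}$.*

## 7. Dynamical invariants and the RQA

The theorems decide which of the diagonal line measures suggested in [5] are reliable for hyperbolic flows.

**The local slope.** In the setting of Theorem 1 with (N),

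$$\frac1\tau\ln\frac{P_\varepsilon(t)}{P_\varepsilon(t+\tau)}\to K_2$$

whenever $\varepsilon\to0$ and $t\to\infty$, in any order and at any relative rate. Logarithmic asymptotics or two-sided bounds would not give this. By Theorem 2, the slope at short lengths and the transition point depend on the coordinates.

**The vertical distance.** In the same setting, $\log_2[P_{2\varepsilon}(t)/P_\varepsilon(t)]\to D_2$ uniformly in $t$, so lines of any length may be used. In the system of Theorem 3, the average of this quantity over dyadic scales is asymptotically at least $2+4\beta$ for recurrence points and at most $2+3\beta$ for long lines. There, long lines do not estimate the correlation dimension.

**The speed-weighted count.** Eq. (16) suggests weighting each line by the largest speed along it:

$$\tilde P_\varepsilon(t)=\iint_{d_t(x,y)\le\varepsilon}V_t(x)\,d\mu(x)\,d\mu(y).$$

The functions $V_t$ are bounded above and below and are equicontinuous along stable leaves. They can thus be absorbed into $f_W$ in Sec. 4, which gives

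$$\tilde P_\varepsilon(t)=(1+o(1))\,\varepsilon^{D_2}\int V_tH_t\,d\nu$$

uniformly in $t$. The integrand is within a factor $B^{D_2}$ of $8/(\delta J_t)$. By (7) the integral is $\asymp e^{-K_2t}$, with constants that depend on the coordinates only through $B$. The weighting therefore removes the first region in (17) for every $R$.

## 8. Conclusions

For generic hyperbolic attractors of three-dimensional flows, we have replaced the ansatz (1) by an exact asymptotic formula valid for all line lengths at once. It shows that variations of speed can create a first scaling region without any nonhyperbolicity, and that a simple weighting removes this region. In four dimensions the product law can fail even in its exponent.

We have not obtained a rate of convergence in (2), and the counterexample has finite smoothness. Nonhyperbolic systems such as those of Rössler and Lorenz lie outside the proofs. For them the speed-weighted count offers a direct test of the mechanism.
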